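\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Bidirectional A* Can Be Made Instance-Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bidirectional Dijkstra's algorithm is instance-optimal for the shortest $st$-path problem when nothing is known about the graph in advance. Large searches usually do have prior knowledge, in the form of lower bounds on distances, and they exploit it with A*. Haeupler, Hlad\'ik, Rozho\v{n}, Tarjan, and T\v{e}tek asked whether A* or a bidirectional variant of it admits a similar guarantee.

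\smallskip
We answer this question. The classical variants do not, but a simple deterministic variant does. For every heuristic that obeys the triangle inequality, and on every multigraph whose edges are strictly longer than their estimates, it probes at most five times as many edges as any correct algorithm. The same factor holds for every online \emph{sequence} of distance queries, against algorithms that know the sequence in advance. For a single query with the standard front-to-end heuristics, or with a constant number of landmarks, even the running time is instance-optimal up to a polylogarithmic factor.

\smallskip
We show that neither strictness nor consistency can be dropped, and that the time bound cannot be extended to black-box heuristics or, under the Orthogonal Vectors conjecture, to many landmarks. We also determine the best possible factor on simple graphs, and close a gap left by Bertram, Jensen, Thorup, Wang, and Yan.
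\end{abstract}

\section{Introduction}

A shortest path from $s$ to $t$ can often be found after inspecting a tiny part of the graph. Haeupler, Hlad\'ik, Rozho\v{n}, Tarjan, and T\v{e}tek~\cite{HHRTT} determined how small this part can be if the algorithm starts with no knowledge of the graph. They showed that bidirectional Dijkstra's algorithm is \emph{instance-optimal}: on each positively weighted multigraph, it is within a constant factor of every correct algorithm, including algorithms designed for that one graph.

In route planning, robotics, and combinatorial search, however, one rarely starts with no knowledge. One has a \emph{heuristic}, that is, a trusted lower bound on distances. It may come from coordinates, from landmarks, or from a relaxation of the problem. The A* algorithm~\cite{HNR} and its bidirectional variants use this bound to skip most of what Dijkstra's algorithm would explore. The paper~\cite{HHRTT} ends by asking whether these algorithms have a comparable guarantee. The existing theory of heuristic search does not answer this, because it counts vertex expansions and compares only deterministic algorithms that work by expanding vertices.

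In this paper, we give an instance-optimal algorithm for heuristic search. We model a heuristic as a nonnegative function $h(u,v)$ that obeys the triangle inequality. A graph is \emph{consistent} with $h$ if $\ell(uv)\ge h(u,v)$ for each edge $uv$, and \emph{strictly consistent} if all these inequalities are strict. The setting of~\cite{HHRTT} is strict consistency with $h\equiv0$.

\begin{theorem}[Informal version of Theorems~\ref{thm:main} and~\ref{thm:time}]\label{thm:informal}
There is a deterministic variant of bidirectional A* with the following property. For every heuristic, every strictly consistent multigraph, and every online sequence of source--target pairs, it probes at most five times as many edges as any correct randomized algorithm does in expectation.

For a single pair, with front-to-end heuristics or a constant number of landmarks, it runs in time $\OPT\cdot\operatorname{polylog}(\OPT)$, where $\OPT$ is the least number of queries that a correct algorithm needs on the given instance.
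\end{theorem}

Four aspects of this result deserve comment.

First, the competitor is unrestricted. It may know all values of $h$, jump to arbitrary vertices, use randomness, and be tailored to the input. Our algorithm therefore uses the heuristic as well as it can be used. This is false for A*, for MM~\cite{MM}, for NBS~\cite{NBS}, and for bidirectional search on reduced weights~\cite{Ikeda,GH}. Each of them loses a factor linear in the number of edges on a graph with five vertices (Section~\ref{sec:warmup}).

Second, the guarantee covers whole sequences of queries, and the factor does not grow with their length. The algorithm is thus a lazily built distance oracle that matches the best offline strategy for reading the graph. To our knowledge this is new even for $h\equiv0$, where repeating bidirectional Dijkstra for $q$ pairs can lose a factor of $\Omega(q)$.

Third, the algorithm is fast. Using consistency in full means comparing the two search frontiers pair by pair, and earlier methods for this take quadratic time in the worst case~\cite{Alcazar}. We reduce the overhead to polylogarithmic for a constant number of landmarks, and to $\OPT^{o(1)}$ for $o(\log\OPT)$ landmarks. Under the Orthogonal Vectors conjecture, logarithmically many landmarks already force nearly quadratic time. If $h$ is a black box whose evaluations are charged, the best possible instance-optimality factor on graphs with $m$ edges is $\Theta(\sqrt m)$ (Theorems~\ref{thm:ov} and~\ref{thm:blackbox}).

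Finally, the assumptions are needed. If ties $\ell(uv)=h(u,v)$ are allowed, or if the heuristic is only admissible, every algorithm loses a factor of $\Omega(m)$ (Theorem~\ref{thm:necessary}). Ties do no harm when the task is to find or count \emph{all} shortest paths and $h$ is positive. For that task we prove instance optimality under ordinary consistency (Theorem~\ref{thm:count}).

\paragraph{Simple graphs}
On simple graphs of maximum degree $\Delta$, our algorithm is instance-optimal up to $O(\Delta)$, and this is best possible (Theorem~\ref{thm:simple}). We also return to the setting without heuristics. Bertram et al.~\cite{BARC} showed that bidirectional Dijkstra is instance-optimal up to $O(\lceil m/n\rceil)$ on simple directed graphs. For randomly ordered incidence lists they proved a matching lower bound for all algorithms only when $m=O(n^{3/2})$. We prove it for all densities (Theorem~\ref{thm:oblivious}).

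\section{Related work}\label{sec:related}

We first describe the optimality theory of heuristic search, from which our selection rule comes. We then turn to instance optimality.

\subsection*{A* and its bidirectional variants}

Dechter and Pearl~\cite{DP} proved that A* is optimal, apart from ties, among unidirectional algorithms that expand vertices. A classical way to search from both ends is to reduce the weights by one feasible potential and run bidirectional Dijkstra~\cite{Ikeda,GH}. Another is to choose a forward and a backward vertex together, by minimizing an estimate for paths through both. This \emph{front-to-front} rule goes back to de~Champeaux and Sint~\cite{dCS}.

\paragraph{Must-expand pairs}
Eckerle et al.~\cite{Eckerle} identified pairs of vertices of which at least one has to be expanded. Chen et al.~\cite{NBS} gave the algorithm NBS, which expands both vertices of a best pair. It thereby builds a matching and comes within a factor of two of the minimum vertex cover of these pairs. Shperberg et al.~\cite{DVCBS} adapted it to finding all optimal solutions. We borrow this matching idea. The bounds in these papers concern deterministic, expansion-based, black-box algorithms. They count vertices, so they do not control the number of edges read.

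\paragraph{The consistent case}
NBS is compared with algorithms that must be correct for all admissible heuristics. Shaham et al.~\cite{Shaham} showed that an algorithm that relies on consistency can rule out more pairs. Alc\'azar~\cite{Alcazar} observed that consistent front-to-end heuristics induce a front-to-front bound, and obtained algorithms that are near-optimal in expansions by grouping vertices into buckets. In the worst case this costs as much as comparing all pairs. Siag et al.~\cite{Siag1,Siag2} study the resulting bounds and the potential of front-to-front search.

\subsection*{Instance optimality}

The notion is due to Fagin, Lotem, and Naor~\cite{FLN}. Among sublinear graph problems, it has been studied for shortest paths~\cite{HHRTT} and for PageRank~\cite{TW}. The lower bound of~\cite{HHRTT} rewires two edges that the competitor is unlikely to read, and our Lemma~\ref{lem:switch} extends that operation to heuristics. Bertram et al.~\cite{BARC} and Po\v{z}ar~\cite{Pozar} study bidirectional Dijkstra on simple graphs. None of these results covers trusted heuristics or sequences of queries.

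\section{Preliminaries}\label{sec:prelim}

\paragraph{The query model}
We use the model of~\cite{HHRTT}. The input is a directed or undirected multigraph $G$ on the known vertex set $V=\{1,\dots,n\}$, with $m$ edges and positive real weights $\ell$. Loops and parallel edges are allowed. We write $d$ for distances in $G$.

Each vertex has an out-list and an in-list of edges; in undirected graphs they are the same list. A position in a list is a \emph{slot}. Every edge occupies exactly two slots, so an undirected loop appears twice in its list. A \emph{degree query} returns the length of a list. A \emph{probe} of a slot returns the edge stored there, with its identifier, ends, and weight. Both kinds of query cost one unit. To probe an edge means to probe one of its two slots.

Given $s\ne t$, our algorithms return $d(s,t)$, and also a shortest path if there is one. Competitors only have to return $d(s,t)$.

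\paragraph{Heuristics}
A \emph{heuristic} is a function $h\colon V\times V\to\mathbb R_{\ge0}$ with $h(u,w)\le h(u,v)+h(v,w)$ for all $u,v,w$. For undirected graphs we require it to be symmetric. If $G$ is consistent with $h$, then $h(u,v)\le d(u,v)$ for all $u\neq v$, and strict consistency makes this inequality strict. Except in Theorem~\ref{thm:blackbox}, evaluating $h$ is not counted as a query.

We say that $h$ is \emph{given by $k$ potentials} $\pi_1,\dots,\pi_k\colon V\to\mathbb R$ if $\pi_1\equiv0$ and
\[
h(u,v)=\max_{i}\,\bigl(\pi_i(u)-\pi_i(v)\bigr).
\]
The usual \emph{front-to-end} heuristics are estimates $h_F(x)$ of $d(x,t)$ and $h_B(x)$ of $d(s,x)$. Their consistency in the textbook sense is exactly consistency with the three potentials $0$, $h_F$, and $-h_B$. A \emph{landmark}~\cite{GH} contributes two potentials: the distance to it and the negated distance from it, measured in a reference graph whose distances are lower bounds. For undirected graphs one also includes the negation of each potential.

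\paragraph{Instance optimality}
Fix a heuristic and a class of \emph{valid} instances. Unless we say otherwise, these are the strictly consistent multigraphs.

\begin{definition}
An algorithm is \emph{correct} if on each valid instance it gives the right answer with probability at least $0.9$. Let $\OPT(I)$ be the infimum, over correct algorithms, of the expected number of queries on $I$. A correct algorithm is \emph{instance-optimal up to a factor $c$} if it makes at most $c\cdot\OPT(I)$ queries in expectation on every valid $I$. It is \emph{instance-optimal} if $c=O(1)$.
\end{definition}

To bound $\OPT(I)$ from above, we describe a check that $I$ passes and that determines the answer on any valid instance that passes it. The tailored algorithm performs this check and runs Dijkstra's algorithm if the check fails.

\paragraph{Two tools for lower bounds}
A query \emph{separates} two instances if its answers on them differ.

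\begin{lemma}\label{lem:separate}
Let $I,I'$ be valid instances with different answers. A correct algorithm run on $I$ makes a query that separates $I$ from $I'$ with probability at least $0.8$.
\end{lemma}
\begin{proof}
Run it on both instances with the same random bits. If it makes no separating query, the two runs coincide, and so at least one of them fails. This has probability at most $0.2$.
\end{proof}

\begin{lemma}\label{lem:needle}
Let $I_0$, $I_1,\dots,I_M$, and $I'_1,\dots,I'_M$ be valid instances, where each $I'_j$ has a different answer from $I_0$. Suppose that every query separates $I_0$ from at most two of the $I_i$ and from at most two of the $I'_j$. Then every correct algorithm makes $\Omega(M)$ queries in expectation on some $I_i$ with $i\ge1$.
\end{lemma}
\begin{proof}
Consider the first $q=\lfloor M/20\rfloor$ queries on $I_0$. By averaging, there is a $j$ such that they separate $I_0$ from $I'_j$ with probability at most $0.1$. By Lemma~\ref{lem:separate}, the algorithm halts on $I_0$ within $q$ queries with probability at most $0.3$. There is also an $i$ such that these queries separate $I_0$ from $I_i$ with probability at most $0.1$. Hence the algorithm makes more than $q$ queries on $I_i$ with probability at least $0.6$.
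\end{proof}

\section{Warm-up: Where the Classical Variants Fail}\label{sec:warmup}

We begin with an example that shows why the two frontiers have to be compared pair by pair. Recall that $h_F$ is \emph{admissible} if $h_F(x)\le d(x,t)$ for all $x$.

\begin{theorem}\label{thm:warmup}
There is a directed multigraph on five vertices, strictly consistent with a front-to-end heuristic $h_F$, such that $\OPT=O(1)$ but the following algorithms make $\Omega(m)$ queries:
\begin{enumerate}[(a)]
\item every algorithm that is correct whenever $h_F$ is admissible, such as A*, MM, and NBS;
\item bidirectional Dijkstra on the reduced weights $\ell(xy)-\lambda(h_F(x)-h_F(y))$, for every $\lambda\in[0,1]$.
\end{enumerate}
\end{theorem}
\begin{proof}
The vertices are $s,t,u_1,u_2,v$. Set $h_F(u_1)=8$, $h_F(v)=2$, and $h_F=0$ elsewhere, and set $h_B\equiv0$. The edges $st$, $su_1$, $su_2$, $vt$ have weights $10$, $1$, $7$, $4$. There are also $M$ parallel edges $u_1v$ and $M$ parallel edges $u_2v$, all of weight $20$. Thus $d(s,t)=10$.

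It suffices to read the out-list of $s$ and the in-list of $t$. Indeed, $h(u_1,v)=6$, so every path other than the edge $st$ has length at least $\min(1+6+4,\ 7+0+4)=11$.

For (a), lower any one edge $u_1v$ to weight $4.5$. Then $h_F$ stays admissible and $d(s,t)$ drops to $9.5$. By Lemma~\ref{lem:separate}, each of these $M$ edges is probed with probability at least $0.8$.

For (b), the reduced $st$-distance is $10$. The reduced weights of $su_1$ and $vt$ sum to $5+6\lambda$, and those of $su_2$ and $vt$ sum to $11-2\lambda$. One of these sums is below $10$. Giving any edge of the corresponding bundle a tiny positive reduced weight therefore changes the answer. The algorithm is correct for all positive reduced weights, so it probes the whole bundle.
\end{proof}

The pair $(u_1,v)$ is ruled out by the potential $h_F$, and the pair $(u_2,v)$ by the potential $0$. No fixed mixture of the two rules out both.

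\section{Instance Optimality with Consistent Heuristics}\label{sec:main}

Our algorithm keeps a forward label $g_s(x)$ and a backward label $g_t(x)$ for each vertex. To \emph{relax forward} a slot that holds an edge $ux$ in the out-list of $u$ means to set $g_s(x)\gets\min(g_s(x),g_s(u)+\ell(ux))$, recording the parent edge if the label drops. A vertex $u$ is \emph{forward-open} if $g_s(u)<\infty$ and some slot of its out-list has not been relaxed forward. The first such slot is its \emph{next out-slot}. The backward notions are symmetric and use in-lists. An \emph{open pair} $(u,v)$ consists of a forward-open $u$ and a backward-open $v$. Its \emph{key} is
\[
\kappa(u,v)=g_s(u)+h(u,v)+g_t(v).
\]
We also maintain $\mu=\min_x\,(g_s(x)+g_t(x))$.

The answers to all queries are kept in a cache, which persists from one source--target pair to the next. The central rule is that \emph{slots are probed only two at a time, and only when neither is cached}. A degree is requested when a vertex receives a finite label, unless it is cached already.

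\begin{algorithm}[ht]
\KwIn{Source $s$, target $t$, heuristic $h$, and the cache}
$g_s(\cdot)\gets\infty$; $g_t(\cdot)\gets\infty$; $g_s(s)\gets0$; $g_t(t)\gets0$; no slot is relaxed\;
\While{an open pair exists}{
  Select an open pair $(u,v)$ of minimum key\;
  \lIf{$\kappa(u,v)\ge\mu$}{\textbf{break}}\label{line:stop}
  \uIf{the next out-slot of $u$ is cached}{relax it forward\;}
  \uElseIf{the next in-slot of $v$ is cached}{relax it backward\;}
  \Else{probe both slots and add them to the cache\;\label{line:probe}}
}
\Return $\mu$ and, if $\mu<\infty$, the path of parent edges through a vertex attaining $\mu$\;
\caption{Instance-Optimal Bidirectional A*}\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $h$ be a heuristic and let $G$ be a directed or undirected multigraph. Run Algorithm~\ref{alg:main} on pairs $(s_1,t_1),\dots,(s_q,t_q)$ in turn, starting with an empty cache.
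\begin{enumerate}[(a)]
\item If $G$ is consistent, all answers are correct.
\item Let $A$ be any algorithm that receives all the pairs in advance and, on every strictly consistent multigraph, reports each $d(s_i,t_i)$ correctly with probability at least $0.9$. If $G$ is strictly consistent, Algorithm~\ref{alg:main} makes at most five times as many probes on $G$ as $A$ does in expectation.
\end{enumerate}
The number of degree queries is at most twice the number of probes plus twice the number of distinct terminals. In particular, Algorithm~\ref{alg:main} is instance-optimal for the shortest $st$-path problem.
\end{theorem}

The plan is to show that any correct algorithm is likely to read one of the two edges probed in each execution of line~\ref{line:probe}. We need three lemmas. In all of them, $G$ is consistent and we consider one pair $(s,t)$.

Finite labels are lengths of walks, so $g_s(x)\ge d(s,x)$, $g_t(x)\ge d(x,t)$, and $\mu\ge d(s,t)$. We call a label \emph{exact} if it equals the distance. When we say that an edge of a path has been relaxed forward, we refer to its slot at the end that comes first on the path; for backward relaxation we refer to the other slot.

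\begin{lemma}\label{lem:labels}
The following hold whenever the loop condition is tested.
\begin{enumerate}[(i)]
\item If all edges of a shortest path from $s$ to $x$ have been relaxed forward, then $g_s(x)$ is exact. The symmetric statement holds for $g_t$.
\item If $(u,v)$ is an open pair of minimum key, then $g_s(u)$ and $g_t(v)$ are exact.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on time. By (ii) for earlier iterations, every relaxation so far started from an exact label. Applying this to the last edge of the path gives (i).

For (ii), suppose that $g_s(u)>d(s,u)$, and take a shortest $su$-path. By (i), one of its edges has not been relaxed forward. Let $x\ne u$ be the start of the first such edge. By (i), $g_s(x)$ is exact, and $x$ is forward-open. Since $h(x,v)\le h(x,u)+h(u,v)\le d(x,u)+h(u,v)$,
\[
\kappa(x,v)\le d(s,x)+d(x,u)+h(u,v)+g_t(v)<\kappa(u,v),
\]
a contradiction. The argument for $v$ is symmetric.
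\end{proof}

\begin{lemma}\label{lem:stop}
Let $P$ be a shortest $st$-path. Whenever the loop condition is tested, at least one of the following holds.
\begin{enumerate}[(i)]
\item $\mu=d(s,t)$, and every edge of $P$ has been relaxed in some direction.
\item Some open pair has key at most $d(s,t)$, and less than $d(s,t)$ if $G$ is strictly consistent.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u$ be the end of the longest prefix of $P$ that has been relaxed forward. Let $v$ be the start of the longest suffix that has been relaxed backward. If $v$ equals or precedes $u$ on $P$, the prefix and suffix cover $P$. Both labels of $u$ are then exact by Lemma~\ref{lem:labels}(i), and (i) holds. Otherwise $u$ precedes $v$, so $(u,v)$ is an open pair. Its key is $d(s,u)+h(u,v)+d(v,t)$, whereas $d(s,t)=d(s,u)+d(u,v)+d(v,t)$. This gives (ii).
\end{proof}

\begin{lemma}\label{lem:switch}
Suppose that $d(s,u)+d(v,t)<d(s,t)$. Let $e$ be an edge in the out-list of $u$ and $f$ an edge in the in-list of $v$. Let $\eta>0$; if $h$ is positive everywhere, we also allow $\eta=0$. Then $e$ and $f$ can be replaced by new edges, without changing any degree or any other slot, so that
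\begin{enumerate}[(i)]
\item each new edge $xy$ has weight $h(x,y)+\eta$, and
\item some $st$-path through a new edge has length at most $d(s,u)+h(u,v)+d(v,t)+\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be a shortest $su$-path and $Q$ a shortest $vt$-path. They are vertex-disjoint, since a common vertex would give $d(s,t)\le d(s,u)+d(v,t)$. Hence $e\notin Q$ and $f\notin P$. If $e=f$, this edge goes from $u$ to $v$ and lies on neither path. We give it weight $h(u,v)+\eta$ and are done.

Assume $e\ne f$. The edge $e$ can lie on $P$ only if $G$ is undirected and $e$ is the last edge of $P$. In that case let $P^*=P-e$, and otherwise let $P^*=P$. Define $Q^*$ from $Q$ and $f$ in the same way. Let $u^*$ be the last vertex of $P^*$ and $v^*$ the first vertex of $Q^*$. Then $e=u^*x$ and $f=yv^*$ for some vertices $x,y$, and $P^*$ and $Q^*$ avoid both edges. By consistency and the triangle inequality,
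\[
\ell(P^*)+h(u^*,v^*)+\ell(Q^*)\le \ell(P)+h(u,v)+\ell(Q).
\]
Replace $e$ and $f$ by edges $u^*v^*$ and $yx$, placed in the four vacated slots and weighted as in (i). The path formed by $P^*$, the edge $u^*v^*$, and $Q^*$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Correctness.} Each iteration that does not stop probes a new slot or performs a new relaxation, so the loop ends. If $\mu>d(s,t)$, Lemma~\ref{lem:stop} supplies an open pair with key below $\mu$, and the loop continues. Thus $\mu=d(s,t)$ at the end. The parent edges give a walk of this length, which is a shortest path because weights are positive.

\textbf{Instance optimality.} Call an execution of line~\ref{line:probe} a \emph{round}. Let $R$ be the number of rounds over all $q$ pairs, so that we make $2R$ probes. Consider a round for the pair $(s,t)$, with selected vertices $u,v$ and probed edges $e,f$. We claim that
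\begin{equation}\label{eq:round}
d(s,u)+h(u,v)+d(v,t)<d(s,t).
\end{equation}
By Lemma~\ref{lem:labels}, the left side is $\kappa(u,v)$. If $\mu=d(s,t)$, the claim follows from line~\ref{line:stop}. Otherwise it follows from Lemma~\ref{lem:stop}(ii) and the minimality of the key.

Apply Lemma~\ref{lem:switch} with $\eta>0$ smaller than the gap in~\eqref{eq:round}. We obtain a strictly consistent multigraph with a smaller $st$-distance, which only probes of $e$ and $f$ separate from $G$. Let $p(z)$ be the probability that $A$ probes the edge $z$ on $G$. Lemma~\ref{lem:separate} gives
\[
p(e)+p(f)\ge0.8 .
\]
By~\eqref{eq:round} we have $u\ne v$, so the two slots of a round are distinct. Neither was cached before. Hence all $2R$ probed slots are distinct, and each edge occurs at most twice as $e$ or $f$. Summing over the rounds gives $0.8R\le2\sum_z p(z)$, that is, $2R\le5\sum_zp(z)$. The last sum is at most the expected number of probes of $A$.

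Finally, every vertex with a finite label is a terminal or the other end of the edge in a probed slot, and it costs at most two degree queries. For a single pair we therefore make at most $15\,\OPT+4$ queries. This is $O(\OPT)$, because $\OPT\ge0.8$ by Lemma~\ref{lem:separate}.
\end{proof}

\subsection{Ties}

If $G$ is consistent with $h$, then it is strictly consistent with $(1-\eps)h$ for every $\eps\in(0,1)$. Running Algorithm~\ref{alg:main} with $(1-\eps)h$ is therefore instance-optimal among all algorithms that tolerate this arbitrarily small error in the heuristic.

No slack at all is needed if we ask for all shortest paths. Here we assume that $h$ is positive everywhere, including on the diagonal. If a lower bound $\delta>0$ on the weights is known, one can use the heuristic $\max(h,\delta)$.

\begin{theorem}\label{thm:count}
Let $h$ be positive, and let all consistent multigraphs be valid. Change the test on line~\ref{line:stop} to $\kappa(u,v)>\mu$. Then Algorithm~\ref{alg:main} probes every edge of every shortest $st$-path. It makes at most five times the expected number of probes of any correct algorithm that reports $d(s,t)$ and the number of shortest $st$-paths. The same holds for sequences of pairs.
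\end{theorem}
\begin{proof}
Lemmas~\ref{lem:labels} and~\ref{lem:stop} do not depend on the stopping test. When the loop ends, no open pair has key at most $\mu$, so Lemma~\ref{lem:stop}(i) holds for every shortest path. This proves the first claim, and the paths can then be counted in the probed subgraph.

In every round, $\kappa(u,v)\le d(s,t)$, by the new test or by Lemma~\ref{lem:stop}(ii). Since $h>0$, we get $d(s,u)+d(v,t)<d(s,t)$, and in particular $u\ne v$. We show that the answer can be changed by altering only the slots of the probed edges $e$ and $f$. If one of them lies on a shortest path, increase its weight. Then the distance grows or the count drops. Otherwise apply Lemma~\ref{lem:switch} with $\eta=0$. All old shortest paths survive, and a new path of length at most $d(s,t)$ appears. Then the distance drops or the count grows. In both cases the new graph is consistent, so $p(e)+p(f)\ge0.8$, and we sum as before.
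\end{proof}

\subsection{Remarks on the setup}

\paragraph{Strictness and consistency are necessary}
Without either assumption, no algorithm improves on the trivial factor $O(m)$.

\begin{theorem}\label{thm:necessary}
In each of the following settings, no algorithm for the $st$-distance is instance-optimal up to a factor of $o(m)$.
\begin{enumerate}[(a)]
\item All multigraphs consistent with $h$ are valid.
\item We are given $h_F$, and all directed multigraphs with $h_F(x)<d(x,t)$ for $x\ne t$ are valid.
\end{enumerate}
\end{theorem}
\begin{proof}
We use Lemma~\ref{lem:needle}. For (a), let $h\equiv1$ and let $I_0$ consist of $M$ parallel edges $st$ of weight $2$. In $I_i=I'_i$, the $i$-th edge has weight $1$. One probe certifies the answer on $I_i$.

For (b), let $I_0$ have an edge $st$ of weight $5$, an edge $su$ of weight $1$, $M$ edges $ut$ of weight $10$, and $M$ edges $wu$ of weight $20$. Set $h_F(w)=10$ and $h_F=0$ elsewhere. In $I'_j$, the $j$-th edge $ut$ has weight $1$, which changes the answer. In $I_i$, the $i$-th edge $wu$ has weight $1$. All these instances are valid. On $I_i$ it suffices to read the out-list of $s$ and the light edge $wu$, since they imply $d(u,t)\ge d(w,t)-1>9$.
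\end{proof}

\paragraph{Caching alone is not enough}
Let $h\equiv0$. Give $s$ a unit edge to each of $t_1,\dots,t_q$, and put $M\ge q$ loops at each of these $q+1$ vertices. Reading the list of $s$ answers all pairs $(s,t_i)$ with $O(M)$ probes. Bidirectional Dijkstra alternates between its two searches and reads $\Omega(M)$ slots at every $t_i$, even if it has a cache. Algorithm~\ref{alg:main} avoids this because a cached slot is relaxed without a matching probe on the other side.

\section{Approximate Instance Optimality in Running Time}\label{sec:time}

We now implement the selection of a minimum-key pair, for a single source and target. Addition, subtraction, and comparison of reals take unit time, as does reading the value of a potential. Every algorithm needs at least $\OPT$ expected time, so the bounds below are instance-optimal up to their overhead over $\OPT$.

Besides potentials, we consider heuristics given by \emph{hub labels} of size $b$~\cite{CHKZ}. This means that $h(u,v)=\min_w(\alpha(u,w)+\beta(w,v))$, where each vertex stores at most $b$ finite values of $\alpha$ and of $\beta$, and the remaining values are infinite.

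\begin{theorem}\label{thm:time}
Let $G$ be strictly consistent and let $T=\OPT(G)+2$. Algorithm~\ref{alg:main} can be implemented deterministically with the following bounds.
\begin{enumerate}[(a)]
\item If $h$ is given by $k$ potentials, the time is $O(T\log^{k+1}T)$ for constant $k$, and $T^{1+o(1)}$ for $k=o(\log T)$.
\item If $h$ is given by hub labels of size $b$, the time is $O(bT\log(bT))$.
\item For arbitrary $h$, it uses $O(T^2)$ evaluations of $h$ and $O(T^2\log T)$ further time.
\end{enumerate}
\end{theorem}

For (a) we combine multidimensional divide and conquer~\cite{Bentley} with a variant of the logarithmic method~\cite{BS}. The following lemma is standard. We include its proof because we need the dependence on the dimension. Vectors are compared coordinatewise.

\begin{lemma}\label{lem:range}
Let $S$ be a set of at most $2^L$ points in $\mathbb R^r$, and let $K=\sum_{j=0}^{r}\binom Lj$. In time $O(|S|K(L+1))$ one can build a family of \emph{canonical subsets} of $S$ such that each point lies in at most $K$ of them. For any $z\in\mathbb R^r$, the set $\{p\in S:p\le z\}$ is a union of at most $K$ canonical subsets, which can be found in time $O(K(L+r+1))$.
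\end{lemma}
\begin{proof}
If $r=0$ or $|S|\le1$, the only canonical subset is $S$, and a query tests it directly. Otherwise split $S$ at the median of coordinate $r$ into a lower half $S^-$ and an upper half $S^+$. Recurse on $(S^-,r)$, $(S^+,r)$, and $(S^-,r-1)$. If $z_r\ge\max_{p\in S^-}p_r$, a query continues in $(S^-,r-1)$ and $(S^+,r)$. Otherwise it continues only in $(S^-,r)$.

The number of leaves of the recursion that contain a given point, or that a given query visits, obeys $K(L,r)\le K(L-1,r)+K(L-1,r-1)$ with $K(0,r)=K(L,0)=1$. So it is at most $K$. The recursion has depth at most $L$, and medians take linear time, which gives the time bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
By Theorem~\ref{thm:main} there are $O(T)$ probes. Each probed slot is relaxed at most once in each direction, so there are $O(T)$ iterations. We keep the labels and the cache in balanced search trees, so nothing of size $n$ is initialized.

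Whenever a vertex becomes open in some direction, or its label in that direction drops while it is open, we create an \emph{entry} for it. The entry is \emph{live} until the label changes again or the vertex stops being open. There are $O(T)$ entries, say at most $2^L$ with $L=\log_2T+O(1)$. It remains to maintain the minimum key over pairs of live entries of opposite directions.

For (c), keep all such pairs in a heap. For (b), keep two heaps for each hub $w$, holding the values $g_s(u)+\alpha(u,w)$ and $\beta(w,v)+g_t(v)$ of live entries. A global heap stores, for each hub, the sum of its two minima. An entry causes $O(b)$ heap operations.

For (a), represent a forward entry by the vector $(g_s(u)+\pi_i(u))_{i\le k}$ and a backward entry by $(g_t(v)-\pi_i(v))_{i\le k}$. The key of two opposite entries $x,y$ is $\max_i(x_i+y_i)$. The index $i$ attains this maximum if and only if
\begin{equation}\label{eq:dom}
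(x_j-x_i)_{j\ne i}\le(y_i-y_j)_{j\ne i}.
\end{equation}
This is a dominance condition in dimension $r=k-1$.

Number the entries in order of creation. A \emph{block} is a range of numbers of the form $\{c2^p+1,\dots,(c+1)2^p\}$. As soon as all entries of a block exist, we apply Lemma~\ref{lem:range} for each direction and each $i$ to the points $(x_j-x_i)_{j\ne i}$ of its live entries in that direction. These structures are never rebuilt. Each canonical subset gets two heaps ordered by coordinate $i$. One holds its live \emph{members}. The other holds its live \emph{guests} and starts empty.

When an entry $y$ is created, we partition the earlier entries into at most $L$ complete blocks. For each of these blocks and each $i$, we find the canonical subsets that cover the opposite entries $x$ satisfying~\eqref{eq:dom}, and we add $y$ to them as a guest. When an entry dies, we delete it from all its heaps. A global heap stores the sum of the two minima of each canonical subset whose heaps are both nonempty.

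If $x$ is a member and $y$ a guest of a subset built for the index $i$, then $x_i+y_i$ is their key. Conversely, any two live opposite entries are a member and a guest of some subset, the later entry being the guest. So the top of the global heap gives an open pair of minimum key.

Each entry joins and leaves $O(kLK)$ heaps, where $K=\sum_{j<k}\binom Lj\le2^L$. Each heap operation takes time $O(L+\log k)$. Together with Lemma~\ref{lem:range}, the total time is $O(TkLK(L+k))$. For constant $k$ we have $K=O(L^{k-1})$. For $k=o(L)$ we have $K\le(eL/k)^k=2^{o(L)}$.
\end{proof}

\subsection{Lower bounds}

The dependence on the type of heuristic is unavoidable. The Orthogonal Vectors conjecture, which follows from the Strong Exponential Time Hypothesis~\cite{Williams}, states the following. For every $\eps>0$ there is a $c$ such that no randomized $O(N^{2-\eps})$-time algorithm decides whether two sets of $N$ vectors in $\{0,1\}^{c\log N}$ contain an orthogonal pair, one vector from each set. Theorem~\ref{thm:ov} refers to the word RAM, the model of this conjecture.

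Both lower bounds use the directed \emph{frame graph}. It has vertices $s,t,u_1,\dots,u_N,v_1,\dots,v_N$ and edges $st$, $su_i$, $u_iv_j$, and $v_jt$ for all $i,j$.

\begin{theorem}\label{thm:ov}
Assume the Orthogonal Vectors conjecture. For no $\eps>0$ is there a correct algorithm for heuristics given by $k$ potentials that runs in expected time $O(\OPT^{2-\eps}k^{O(1)})$. The hard instances have $\OPT=O(N)$ and $k=O(\log N)$.
\end{theorem}
\begin{proof}
Let $a_1,\dots,a_N$ and $b_1,\dots,b_N$ be the vectors. Besides the zero potential, define one potential for each coordinate $r$. Its values at $s$, $u_i$, $v_j$, $t$ are $0$, $a_i[r]$, $1-b_j[r]$, $1$. Then $h(u_i,v_j)$ is $0$ if $a_i$ and $b_j$ are orthogonal and $1$ otherwise, and $h$ vanishes on the other edges of the frame graph. Set
\[
\ell(su_i)=\ell(v_jt)=1,\qquad \ell(st)=3,\qquad \ell(u_iv_j)=h(u_i,v_j)+\tfrac12 .
\]
The graph is strictly consistent, and any query can be answered from the vectors in time $O(k)$. The distance is $5/2$ if there is an orthogonal pair and $3$ otherwise. In the latter case $\OPT=O(N)$, since the out-list of $s$ and the in-list of $t$ certify the answer.

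Run the supposed algorithm for ten times its time bound for that case. Report that there is no orthogonal pair if and only if it returns $3$. This is right with probability at least $0.8$ and takes time $N^{2-\eps}\log^{O(1)}N$, contradicting the conjecture.
\end{proof}

\begin{theorem}\label{thm:blackbox}
Suppose that $h$ is part of the instance and that each evaluation of $h$ counts as a query. Then the best possible instance-optimality factor is $\Theta(\sqrt m)$.
\end{theorem}
\begin{proof}
Charging for evaluations cannot decrease $\OPT$. Interleaving Theorem~\ref{thm:time}(c) with Dijkstra's algorithm thus costs $O(\min(\OPT^2,m))=O(\sqrt m\cdot\OPT)$ queries.

For the lower bound, add a set $W$ of $N^2$ isolated vertices to the frame graph. In $I_0$, set $\ell(su_i)=\ell(v_jt)=2$, $\ell(u_iv_j)=3$, and $\ell(st)=6$. The heuristic is symmetric and zero on the diagonal. It equals $2$ on the pairs $\{u_i,v_j\}$ and $1$ on all other pairs. The distance is $6$.

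In $I'_{ij}$, we lower $h(u_i,v_j)$ to $1$ and $\ell(u_iv_j)$ to $3/2$, so the distance drops. For $w\in W$, we obtain $I_w$ from $I_0$ by setting $h(w,u_i)=1$ and $h(w,v_j)=3$ for all $i,j$, and $h(w,x)=2$ for all other $x\ne w$, symmetrically. Values in $\{1,2\}$ always obey the triangle inequality. In $I_w$, for distinct $x,y\ne w$ we also have $|h(w,x)-h(w,y)|\le h(x,y)\le h(w,x)+h(w,y)$. So all these instances are valid.

By Lemma~\ref{lem:needle}, any correct algorithm makes $\Omega(N^2)$ queries on some $I_w$. A tailored algorithm reads the out-list of $s$ and the in-list of $t$, and evaluates all $h(w,u_i)$ and $h(w,v_j)$. The triangle inequality then gives $h(u_i,v_j)\ge2$ for all $i,j$, which certifies the distance. Hence $\OPT(I_w)=O(N)$, while $m=\Theta(N^2)$.
\end{proof}

\section{Approximate Instance Optimality in Simple Graphs}\label{sec:simple}

Lemma~\ref{lem:switch} may create loops and parallel edges. In this section only simple graphs are valid, so competitors may rely on simplicity, and edges are identified by their ends. Let $\Delta\ge1$ be the maximum length of a list.

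\begin{theorem}\label{thm:simple}
On strictly consistent simple graphs, Algorithm~\ref{alg:main} is instance-optimal up to a factor of $O(\Delta)$. For $h\equiv1$, no algorithm achieves a factor of $o(\Delta)$.
\end{theorem}
\begin{proof}
Consider a round with selected pair $(u,v)$, and let $\eta>0$ be smaller than the gap in~\eqref{eq:round}. If the edge $uv$ exists, its weight exceeds $h(u,v)+\eta$, and we lower it to that value. If it does not exist, we append it with that weight to the lists of $u$ and $v$. The resulting graph is valid and has a smaller $st$-distance. Only queries about the lists of $u$ and $v$ separate it from $G$.

Let $p(x)$ be the probability that a given correct algorithm makes a query about a list of $x$. Lemma~\ref{lem:separate} gives $p(u)+p(v)\ge0.8$. A vertex has at most $2\Delta$ slots, so it is selected in at most $2\Delta$ rounds. Summing over the rounds yields $2R\le5\Delta\sum_xp(x)$, which proves the upper bound.

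For the lower bound, let $I_0$ have edges $sx_i$ and $y_it$ of weight $2$ for $1\le i\le\Delta$. To get $I_i=I'_i$, replace $sx_i$ and $y_it$, in the same slots, by an edge $st$ of weight $3/2$ and an edge $y_ix_i$ of weight $2$. One probe certifies the answer on $I_i$, since any other $st$-path in a valid graph has at least two edges and so has length more than $2$. Now apply Lemma~\ref{lem:needle}.
\end{proof}

\subsection{Lower bound without heuristics}

Let $h\equiv0$. In the \emph{order-oblivious} model of~\cite{BARC}, the numbering of the vertices and the order of each list are uniformly random and independent. Costs are averaged over these choices, so a tailored algorithm knows the weighted graph but not its representation. Bertram et al.~\cite{BARC} show that bidirectional Dijkstra is instance-optimal up to $O(\lceil m/n\rceil)$ on simple directed graphs in this model. The next theorem shows that no algorithm does better at any density.

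\begin{theorem}\label{thm:oblivious}
Let $n\le m\le n^2$. In the order-oblivious model, for every correct algorithm there is a simple directed graph with $n$ vertices and $\Theta(m)$ edges on which it makes $\Omega(m/n)\cdot\OPT$ queries in expectation.
\end{theorem}

The idea is that the degrees, together with one missing edge, prove that no shortcut exists. A tailored algorithm knows where the missing edge is, and other algorithms have to search for it.

\begin{proof}
We may assume that $n$ is large. Choose $N=\Theta(\sqrt m)$ with $2N+2\le n$. The vertices are $s$, $t$, the sets $A=\{a_1,\dots,a_N\}$ and $B=\{b_1,\dots,b_N\}$, and isolated vertices. The edges $sa_i$ and $b_it$ have weight $1+i/N$. We add the edge $st$ and all $N^2$ edges from $B$ to $A$. Each ordered pair of distinct vertices within $A$, or within $B$, becomes an edge independently with probability $1/2$. Weights not specified otherwise are $10$.

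Choose distinct $u,y\in A$ and distinct $x,v\in B$ uniformly at random, and define two graphs.
\begin{itemize}
\item In $G$, the edges $uy$ and $xv$ are present, and $xy$ is removed.
\item In $G'$, the edges $uy$ and $xv$ are absent, $xy$ is present, and an edge $uv$ of weight $1$ is added.
\end{itemize}
The two graphs have the same degrees. The $st$-distance is $10$ in $G$ and at most $5$ in $G'$.

\textbf{A tailored algorithm for $G$.} Query all degrees, and read the out-list of $s$ and the in-list of $t$. This reveals $A$ and $B$, and the weights identify $x$. Read the out-list of $x$. Check that these lists and degrees are as in $G$: in particular, $s$ has no in-edges, $t$ has no out-edges, the vertices outside $A\cup B\cup\{s,t\}$ are isolated, $x$ misses a vertex of $A$, and
\[
\sum_{a\in A}\bigl(\operatorname{indeg}(a)-\operatorname{outdeg}(a)\bigr)=N+N^2-1 .
\]
In any simple graph that passes the other checks, this sum equals $N+e(B,A)-e(A,B)$, where $e(X,Y)$ counts edges from $X$ to $Y$. Moreover $e(B,A)\le N^2-1$. So $e(A,B)=0$, and the edge $st$ is the only $st$-path. Hence $\OPT(G)=O(n)$.

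\textbf{Any algorithm is slow on a random $G$.} We reveal the numbering of the vertices, which can only help. Couple the random list orders so that $G$ and $G'$ differ in just four slots: an out-slot of each of $u$ and $x$, and an in-slot of each of $y$ and $v$. Call a graph \emph{typical} if every vertex of $A\cup B$ has, among the other vertices of its own set, at least $N/3$ in-neighbors, out-neighbors, non-in-neighbors, and non-out-neighbors. By Chernoff's bound, both graphs are typical with probability $1-o(1)$.

Run the algorithm on both graphs with the same random bits, for at most $q=\lfloor N^2/1000\rfloor$ queries. The runs agree until one of the four slots is probed. If that happens, then
\begin{enumerate}[(i)]
\item the run on $G'$ probes the edge $xy$, or
\item the run on $G$ probes the edge $uy$ in the out-list of $u$, or the edge $xv$ in the in-list of $v$.
\end{enumerate}

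For (i), condition on a typical $G'$, its list orders, and the random bits. This fixes $u$, $v$, and the run. The pair $(x,y)$ is uniform among the pairs in $(B\setminus\{v\})\times(A\setminus\{u\})$ for which $xv$ and $uy$ are absent. There are at least $N^2/9$ such pairs, so (i) has probability at most $9q/N^2$.

For (ii), condition on a typical $G$, but not on its list orders. This fixes $x$ and $y$. The vertex $u$ is uniform among the at least $N/3$ in-neighbors of $y$ in $A$, and it is independent of the run on $G$. Mark the slots in out-lists of $A$ that hold an edge into $y$. Each such list has length at least $N/3$ and at most one marked slot. While fewer than $N/6$ slots of a list have been probed, a new probe of it finds the marked slot with conditional probability at most $6/N$. At most $6q/N$ lists receive $N/6$ or more probes. So at most $12q/N$ marked slots are probed in expectation, and the one belonging to $u$ is probed with probability at most $36q/N^2$. The same argument applies to $v$ and the in-lists of $B$.

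The runs therefore diverge with probability at most $81q/N^2+o(1)\le0.1$. If the algorithm halts on $G$ within $q$ queries and the runs do not diverge, it errs on $G$ or on $G'$, which has probability at most $0.2$. So it makes more than $q$ queries on $G$ with probability at least $0.7$. For some fixed $G$, its expected cost is then $\Omega(N^2)=\Omega(m)$, while $\OPT(G)=O(n)$.
\end{proof}

\section*{Open problems}

Our time bounds concern a single source--target pair. For sequences, Theorem~\ref{thm:main} bounds the probes but not the work spent on cached edges, and it would be interesting to know how much of that work can be shared. We also treat landmark distances only as lower bounds. If they are promised to be exact distances in the input graph, a competitor knows more, and we do not know whether an instance-optimal algorithm exists.

\end{document}
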